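# In the random graph $G(n,p)$, $p=n^{-\alpha}$: the best $\varepsilon$ in the bound $O(e^{-n^\varepsilon})$ for sentences of quantifier depth $k$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Fix $\alpha\in(0,1)$, let $G_n=G(n,p)$ with $p=n^{-\alpha}$, and let $P_n(\psi)$ be the probability that $G_n$ satisfies the first order sentence $\psi$. For irrational $\alpha$ it tends to $0$ or $1$ (Shelah and Spencer [ShSp]). Lynch [L] studied the speed of convergence. Shelah [Sh], settling a conjecture of Lynch, showed that when the limit is $0$, one of the following holds:

- (a) $P_n(\psi)=cn^{-\beta}+O(n^{-\beta-\varepsilon})$ for some $c,\beta,\varepsilon>0$;
- (b) $P_n(\psi)=O(e^{-n^\varepsilon})$ for some $\varepsilon>0$.

The exponent in (b) is not estimated there. Call $\psi$ *negligible* if $P_n(\psi)=O(n^{-\beta})$ for every $\beta$, and put
$$\varepsilon_k=\sup\{\varepsilon: P_n(\psi)=O(e^{-n^\varepsilon})\text{ for every negligible }\psi\text{ of quantifier depth}\le k\}.$$
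Shelah's dichotomy gives $\varepsilon_k>0$. We determine $\varepsilon_k$ for every irrational $\alpha$, up to a constant factor in $k$. For almost every $\alpha$ we determine it up to an additive constant in $k$:
$$\varepsilon_k=2^{-\Theta(2^k)}.$$
We also show that the dichotomy fails for every rational $\alpha\in(0,1)$.

The lower bound on $\varepsilon_k$ makes known arguments quantitative. Closures and the game come from [ShSp] (see also [Sp]). Collecting all dense spots in one set $Q$, and then planting $Q$, comes from [Sh].

The closest quantitative work that we know is by Hershko and Zhukovskii [HZ]. For almost every $\alpha$ they show that depth $(1-o(1))\log_2\log\log n$ is needed to distinguish two independent copies of $G_n$, while their general upper bound has order $\log n/\log\log n$. Thus they bound what depth $k$ can see on a doubly exponential scale. The different roles of approximations from above and from below are familiar from the study of spectra [Sp], [ZM].

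Our main contribution is the construction of sentences that attain this scale. In one step we code a relation by a single vertex, an idea that goes back to [ShSp].

**Notation.** Depth means quantifier depth, and $x\sim y$ means adjacency. Subgraphs need not be induced. We write $|X|$ for the number of vertices of $X$, $X[A]$ for the part of $X$ induced on $A$, and $F+x$ for $F\cup\{x\}$. Whp means with probability $1-o(1)$.

For irrational $\alpha$, with $v,e$ ranging over natural numbers, let
$$\mu^+(t)=\min\{v-\alpha e:1\le v\le t,\ v>\alpha e\},\qquad \mu^-(t)=\min\{\alpha e-v:1\le v\le t,\ v<\alpha e\},$$
$$t_0=1,\qquad t_{j+1}=\left\lceil \frac{16\,t_j}{\alpha\,\mu^-(t_j)}\right\rceil,\qquad s_j=\mu^+(t_j).$$

## §1

**1.1 Theorem.** *Let $\alpha\in(0,1)$ be irrational in parts 1)–3).*

1) *If $\psi$ has depth at most $k$, then either $P_n(\psi)\ge n^{-\beta}$ for some $\beta$ and all large $n$, or $P_n(\psi)=O(e^{-n^\varepsilon})$ for every $\varepsilon<s_{k+2}$. Hence $\varepsilon_k\ge s_{k+2}$.*

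2) *There is $C=C(\alpha)$ such that $\varepsilon_{Ck}\le s_k$ for all large $k$. If $\alpha$ is not a Liouville number, then even $\varepsilon_{3k+C}\le s_k$.*

3) *For almost every $\alpha$, $\log(1/\varepsilon_k)=\Theta(2^k)$. If $\alpha$ has irrationality exponent $2$, for instance if it is algebraic, then $\log_2\log(1/\varepsilon_k)=(1+o(1))k$. For every non-Liouville $\alpha$, $\log\log(1/\varepsilon_k)=\Theta(k)$.*

4) *If $\alpha\in(0,1)$ is rational, some negligible $\psi$ has $P_n(\psi)\ge e^{-O(\log^2n)}$.*

Until §3, $\alpha$ is irrational unless we say otherwise.

**1.2 Definition.** (a) The *weight* of a graph $X$ over a set $A$ is
$$\delta(X/A)=\#\{\text{vertices outside }A\}-\alpha\,\#\{\text{edges not contained in }A\},$$
and $\delta(X)=\delta(X/\emptyset)$. We use freely the identities
$$\delta(X\cup X'/A)+\delta(X\cap X'/A)=\delta(X/A)+\delta(X'/A),$$
$$\delta(X/A)=\delta(X/W)+\delta(X[W]/A)\qquad(A\subseteq W).$$

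(b) A set $A$ is *$t$-closed* in $G$ if $\delta(X/A)\ge0$ for every subgraph $X$ of $G$ with at most $t$ vertices outside $A$. By irrationality, the inequality is then strict whenever $X$ has a vertex outside $A$.

(c) An *extension* of $A$ is a graph $B$ whose vertex set contains $A$. Its other vertices are *new*, and edges inside $A$ are ignored. It is *safe* if $\delta(X/A)>0$ for every subgraph $X$ with a new vertex. Embeddings of $B$ are the identity on $A$.

(d) $G$ is *$(T,N)$-rich* if the following holds whenever $t+v\le T$. If $A$ is $(t+v)$-closed and $|A|\le N$, then every safe extension of $A$ with $v$ new vertices has an induced embedding into $G$ with $t$-closed image.

**1.3 Lemma.** *Fix $T$ and $0<\varepsilon<\min\{\mu^+(T),\ \alpha\mu^-(T)/(16T)\}$. There is $N=N(n)\to\infty$ such that, with probability $1-O(e^{-n^\varepsilon})$, the graph $G_n$ is $(T,N)$-rich and has a $T$-closed set $Q$ with $|Q|+T\le N$. The same holds for $G_n$ with vertex $n$ deleted.*

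*Proof.* Take $\varepsilon<\varepsilon'<\varepsilon''$ below the same minimum. Put $\mu=\mu^-(T)$, $m=\lceil n^{\varepsilon'}\rceil$, $M=\lceil n^{\varepsilon''}\rceil$ and $N=(m+1)T$.

*On $Q$.* Start from $\emptyset$. While the current set is not $T$-closed, add at most $T$ vertices of negative weight over it. Each step lowers the weight by at least $\mu$. If $m$ steps are possible, some $v\le mT$ vertices span at least $e=\lceil(v+m\mu)/\alpha\rceil$ edges, and $e\le 3mT/\alpha$. This has probability at most
$$\sum_{v\le mT} n^v v^{2e}n^{-\alpha e}\le mT\left(n^{-\mu}(mT)^{6T/\alpha}\right)^m\le mT\,n^{-m\mu/2}.$$

*On richness.* Fix $A$ with $|A|\le N$ and a safe extension $B$ with at most $T$ new vertices. Let $X_B$ count its embeddings, induced or not. Then $\mathbb EX_B=(1+o(1))n^{\delta(B/A)}$.

Janson's inequality [JŁR, Theorem 2.14] gives
$$\Pr(X_B\le\mathbb EX_B/2)\le\exp\left(-(\mathbb EX_B)^2/8\Delta\right).$$
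Here $\Delta$ is the expected number of ordered pairs of embeddings, equal or not, that share an edge. The common part of such a pair has weight at least $\mu^+(T)$ over $A$, so $\Delta=O(n^{2\delta(B/A)-\mu^+(T)})$. The bound is therefore $\exp(-\Omega(n^{\mu^+(T)}))$.

For the upper tail, expand $\mathbb EX_B^M$ one embedding at a time. Let $Z$ be the set of new vertices that the next embedding sends to vertices already used. This embedding contributes a factor of at most
$$\sum_Z (MT)^{|Z|}n^{\delta(B/A\cup Z)}\le(2MT)^Tn^{\delta(B/A)},$$
by safety. So $X_B\le3(2MT)^Tn^{\delta(B/A)}$, except with probability $3^{-M}$.

A safe extension with at most $T$ new vertices has fewer than $T/\alpha$ edges. So each $A$ has $O(N^{T/\alpha})$ of them, and there are $\exp(O(N\log n))$ sets $A$. Hence, with probability $1-O(e^{-n^\varepsilon})$, both bounds on $X_B$ hold for all $A$ and $B$.

Now let $A,B,t,v$ be as in 1.2(d). Suppose an embedding of $B$ is not induced, or its image is not $t$-closed. Then it extends to an embedding of some $B'\supsetneq B$ with at most $t+v$ new vertices and $\delta(B'/A)\le\delta(B/A)-\mu$. As $A$ is $(t+v)$-closed, $B'$ is safe. So the number of such embeddings is
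$$O(N^{T/\alpha}M^T)\,n^{\delta(B/A)-\mu}=o(n^{\delta(B/A)}),$$
and some embedding is as required. Deleting a vertex affects none of the estimates. ∎

**1.4 Lemma.** 1) *If $A$ is $t_{j+1}$-closed and $x$ is a vertex, there is a $t_j$-closed $W\supseteq A+x$ with $|W\setminus A|\le t_{j+1}-t_j$.*

2) *Let $G,G'$ be $(t_k,N)$-rich, and let $f:A\to A'$ be a bijection between $t_k$-closed sets of $G$ and $G'$, where $|A|+t_k\le N$. Then Duplicator can play the $k$-round Ehrenfeucht game so that $f$, together with the pairs played, is an injection preserving adjacency and non-adjacency of all pairs not contained in $A$.*

*Proof.* 1) Let $\mu=\mu^-(t_j)$. Starting from $A+x$, keep adding sets of at most $t_j$ vertices of negative weight over the current set. After $i$ steps there are at most $1+it_j$ vertices outside $A$, and their weight over $A$ is at most $1-i\mu$. Since $1+t_j/\mu+t_j\le t_{j+1}$, step $\lfloor1/\mu\rfloor+1$ would contradict the closedness of $A$. So the process stops earlier, at a set $W$ as required.

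2) Use induction on $k$. If Spoiler plays $x$ in $G$, say, take $W\supseteq A+x$ from part 1) with $j=k-1$. Then $G[W]$ is a safe extension of $A$. Transport it along $f$, and embed it in $G'$ as an induced extension with $t_{k-1}$-closed image. Duplicator plays the image of $x$, and the induction hypothesis applies to the extended bijection. ∎

**Proof of Theorem 1.1, part 1).** We first check that $s_{j+1}\le1/t_j$. By Dirichlet's theorem, one of $\mu^\pm(t_j)$ is at most $1/t_j$. If it is $\mu^+(t_j)$, we are done. Otherwise let $\omega=\mu^-(t_j)\le1/t_j$. The number $1-\lfloor1/\omega\rfloor\omega\in(0,\omega)$ has the form $v-\alpha e$ with $1\le v\le1+t_j/\omega\le t_{j+1}$, which proves the claim.

Hence $s_{k+2}\le\min\{\mu^+(t_k),1/t_{k+1}\}$, and Lemma 1.3 applies to $T=t_k$ and every positive $\varepsilon<s_{k+2}$.

**Case A.** *Some finite graph $G\models\psi$ has a $T$-closed set $Q$ and is $(T,|Q|+T)$-rich.*

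Identify $Q$ with a fixed subset of $[n]$. The event $G_n[Q]=G[Q]$ has probability $\Omega(p^{|Q|^2})$. Given this event, $Q$ is whp $T$-closed in $G_n$, by the first moment method. By Lemma 1.3, $G_n$ is also whp $(T,|Q|+T)$-rich under this conditioning. Then $G_n\models\psi$ by Lemma 1.4(2). So the first alternative holds.

**Case B.** *There is no such graph.*

Then $\psi$ fails on the event of Lemma 1.3, and the second alternative holds. ∎

## §2

To bound $\varepsilon_k$ from above, we define a dominating set of size only slightly more than $n^\alpha$.

**2.1 Lemma.** *Let $s>0$, and let $\varphi(x,\bar\pi)$ have depth $D$ and $\nu$ parameters $\bar\pi$. Let $G'$ be $G_n$ with vertex $n$ deleted. Suppose that whp, for some $\bar\pi$, the set $S$ defined by $\varphi$ in $G'$ has $|S|\le n^{\alpha+s}\log n$ and contains a neighbour of every vertex of $G'$. Then $\varepsilon_{D+\nu+3}\le s$.*

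*Proof.* Let $\psi$ say the following about a graph $G$:

> There are $y$ and $\bar\pi$ (avoiding $y$) such that the set $S$ defined by $\varphi(x,\bar\pi)$ in $G-y$ contains a neighbour of every vertex except $y$, and no neighbour of $y$.

Its depth is at most $D+\nu+3$. The edges at vertex $n$ are independent of $G'$. So for large $n$,
$$P_n(\psi)\ge\tfrac12(1-p)^{n^{\alpha+s}\log n}\ge\tfrac12e^{-2n^s\log n}.$$

It remains to show that $\psi$ is negligible. We show that it fails in every graph $G$ satisfying the conclusion of Lemma 1.3 for $T=t_{D+\nu+3}$.

Suppose $y,\bar\pi$ are witnesses. Lemma 1.4(1) gives a $t_{D+2}$-closed set $A$ containing $Q$, $y$ and $\bar\pi$. Richness gives $y'\notin A$, with no neighbour in $A$, such that $A+y'$ is $t_{D+1}$-closed. Take a neighbour $x\in S$ of $y'$; then $x\notin A$ and $x\not\sim y$. Take a $t_D$-closed $W\supseteq A+y'+x$ from Lemma 1.4(1). The size bounds telescope, so $|W|+t_D\le|Q|+T$.

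Let $X$ be an induced subgraph of $G[W]$ containing $A+x$. We claim that $\delta(X/A)>\alpha$.

- If $y'\in X$, then $\delta(X/A)=1+\delta(X/A+y')>1$.
- If $y'\notin X$, then $\delta(X/A)-\alpha\ge\delta(G[V(X)+y']/A+y')>0$.

So $G[W]$ remains safe over $A$ after the edge $xy$ is added. Let $f$ be an induced embedding of this larger extension, with $t_D$-closed image. It fixes $y$ and $\bar\pi$, and it is an isomorphism away from $y$. By Lemma 1.4(2), $x$ and $f(x)$ satisfy the same formulas of depth $D$ over $\bar\pi$ in $G-y$. Thus $f(x)\in S$ and $f(x)\sim y$, a contradiction. ∎

Let $1=v_0<v_1<\cdots$ consist of $1$ and the integers at which $\mu^-$ drops. Write $\omega_i=\mu^-(v_i)=\alpha e_i-v_i$. For $u=v-\alpha e\in(0,1)$ put $v(u)=v$ and $r(u)=(v-1)/(1-u)$. The sequences
$$\rho_i=\frac{v_i}{\omega_i},\qquad r_i=r(\alpha-\omega_i)=\frac{v_i-1}{1-\alpha+\omega_i}$$
increase strictly to infinity.

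**2.2 Fact.** 1) *If $v,e$ are integers, $\omega=\alpha e-v>0$ and $\rho_i<v/\omega\le\rho_{i+1}$, then $(v,\omega)=a(v_i,\omega_i)+b(v_{i+1},\omega_{i+1})$ for some integers $a\ge0$, $b\ge1$.*

2) *$\rho_i/v_{i+1}\to\infty$.*

*Proof.* Consider the triangle with vertices $0$, $(v_i,e_i)$, $(v_{i+1},e_{i+1})$. Any further lattice point $(v,e)$ in it would have $0<v<v_{i+1}$ and $0<\alpha e-v<\omega_i$, which is impossible. So the two vectors form a basis of $\mathbb Z^2$, which gives 1). It also gives $v_{i+1}\omega_i-v_i\omega_{i+1}=\alpha$, so $v_{i+1}/\rho_i=\alpha/v_i+\omega_{i+1}\to0$. ∎

**2.3 Definition.** A rooted graph $H$ is *tight* if every nonempty subgraph has positive weight, and every proper subgraph containing the root has weight greater than $\delta(H)$. In particular, tight graphs are connected. $H$ is *heavy* if $\delta(H)<\alpha$.

The *join* of $H_1,\dots,H_m$ ($m\ge0$), called its *branches*, is their disjoint union together with a new root adjacent to their roots. Its weight is $1-\sum_i(\alpha-\delta(H_i))$.

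We use the following theorem of Ruciński and Vince [RV]. If $1\le v-1\le e\le\binom v2$, there is a graph with $v$ vertices and $e$ edges in which every subgraph on $v'\ge1$ vertices has at most $e(v'-1)/(v-1)$ edges. With $u=v-\alpha e$, each such subgraph $X$ satisfies
$$\delta(X)\ge1-(1-u)\frac{v'-1}{v-1}.\tag{$*$}$$

**2.4 Lemma.** 1) *Every $u\in(0,1)\cap(\mathbb Z+\alpha\mathbb Z)$ with $v(u)\ge 2/\alpha+1$ is the weight of a tight graph.*

2) *A join of heavy tight graphs is tight if its weight is positive.*

3) *For every $K$ and all large $i$, at least $v_i^K$ non-isomorphic tight graphs have weight $\alpha-\omega_i$.*

*Proof.* Part 1) follows from $(*)$.

For 2), take a subgraph containing the new root. Its part in $H_i$, together with the connecting edge if present, contributes at least $\delta(H_i)-\alpha$. Equality holds only if the whole branch and the edge are present. Subgraphs omitting the new root are disjoint unions of subgraphs of the $H_i$.

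For 3), fix an integer $L>\max\{2/\alpha,K+1\}$ and put $\sigma=(1-\alpha+\omega_i)/L$. By equidistribution of $v/\alpha$ modulo $1$, there are $\Omega(v_i)$ pairs $(v,e)$ with
$$2/\alpha+1\le v\le v_i/L,\qquad\sigma(1-1/L)<\alpha e-v<\sigma.$$
Choose $L-1$ of them, and choose an $L$-th pair so that the sum is $(v_i-1,e_i-1)$. This last pair has $v\ge v_i/L-1$ and $0<\alpha e-v<2\sigma<\alpha$.

For each of the $L$ pairs take a tight graph of weight $\alpha-(\alpha e-v)$, and join these graphs. The join is tight, has weight $\alpha-\omega_i$, and determines the multiset of pairs. This gives $\Omega(v_i^{L-1})$ graphs. ∎

Fix $i_0$ so large that, for $i\ge i_0$, Lemma 2.4(1) applies to $\alpha-\omega_i$ and
$$\rho_i\ge\frac{17\,v_{i+1}}{\alpha(1-\alpha)^2}.$$
In particular $\rho_i>r_{i+1}$ for these $i$. Choose $\ell(0)$ with $r_{\ell(0)}\ge\rho_{i_0}$, and put
$$\ell(j+1)=\max\{i:r_i\le\rho_{\ell(j)}\},\qquad m_j=v_{\ell(j)+1}.$$
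Then $\ell(j+1)>\ell(j)$ and $m_{j+1}>(1-\alpha)\rho_{\ell(j)}$. Therefore
$$m_{j+3}>(1-\alpha)\rho_{\ell(j+2)}\ge\frac{17\,m_{j+2}}{\alpha(1-\alpha)}>\frac{17}{\alpha}\rho_{\ell(j+1)}\ge\frac{17\,m_j}{\alpha\,\mu^-(m_j)}.$$
By induction,
$$m_{3j}\ge t_j.\tag{$**$}$$

**2.5 Definition.** (a) The *base graphs* are the heavy tight graphs $H$ with $r(\delta(H))\le r_{\ell(0)}$, taken up to isomorphism. There are finitely many, and we list them by non-decreasing weight.

(b) A *$j$-gadget* is either a base graph, or a join of heavy $(j-1)$-gadgets that has positive weight. For $j=0$ the only join allowed is the empty one. We regard gadgets as terms, so a join remembers its branches and is never identified with a base graph. All gadgets are tight.

(c) A heavy gadget is *regular* if it is a base graph, or if it is a join of regular gadgets and its weight exceeds that of every base graph. A gadget is *simple* if no join occurring in it has two equal branches.

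**2.6 Lemma.** 1) *Every heavy $j$-gadget $H$ satisfies $|H|/(\alpha-\delta(H))\le\rho_{\ell(j)}$ and $\alpha-\delta(H)\ge\omega_{\ell(j)}$. In particular, there are finitely many $j$-gadgets.*

2) *Every $u\in(0,1)\cap(\mathbb Z+\alpha\mathbb Z)$ with $r_{\ell(0)}<r(u)\le\rho_{\ell(j)}$ is the weight of a join of regular $j$-gadgets.*

3) *If $\alpha$ is not Liouville and $i_0$ is large enough, this join can be chosen simple.*

*Proof.* 1) Use induction on $j$. If $H$ is a base graph, then $r(\delta(H))\le r_{\ell(0)}$. If it is a join of $H_1,\dots,H_m$, then
$$r(\delta(H))=\frac{\sum|H_i|}{\sum(\alpha-\delta(H_i))}\le\rho_{\ell(j-1)}.$$
In both cases $r(\delta(H))<r_{\ell(j)+1}$.

Put $\omega=\alpha-\delta(H)$ and suppose $|H|/\omega>\rho_{\ell(j)}$. Write $(|H|,\omega)$ as in Fact 2.2(1), with $i\ge\ell(j)$. Then
$$r(\delta(H))=\frac{(v_{i+1}-1)+av_i+(b-1)v_{i+1}}{(1-\alpha+\omega_{i+1})+a\omega_i+(b-1)\omega_{i+1}}\ge\min\{r_{i+1},\rho_i\}\ge r_{\ell(j)+1},$$
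a contradiction. The second inequality follows from the first, since $\omega<\omega_{\ell(j)}$ would force $|H|>v_{\ell(j)}$.

2) We prove by induction on $j$, together with 2), that $\alpha-\omega_i$ is the weight of a regular $j$-gadget whenever $i_0\le i\le\ell(j)$. For $j=0$ this is Lemma 2.4(1).

Assume it for $j$. Given $u$, choose $i$ with $i_0\le i<\ell(j)$ and $\rho_i<r(u)\le\rho_{i+1}$. Fact 2.2(1) gives
$$1-u=a\omega_i+b\omega_{i+1}.$$
Join $a$ gadgets of weight $\alpha-\omega_i$ and $b$ gadgets of weight $\alpha-\omega_{i+1}$. This proves 2) for $j$.

Apply this to $u=\alpha-\omega_{i'}$ with $\ell(j)<i'\le\ell(j+1)$. By part 1) these weights exceed all base weights, so the joins are regular. This completes the induction.

3) For some $K$ and all large $t$ we have $t^{-K}\le\mu^-(t)\le t^{-1/K}$; see $(\dagger)$ below. We strengthen the induction hypothesis: there are at least $2/\omega_i$ *simple* regular $j$-gadgets of weight $\alpha-\omega_i$. For $j=0$ this holds by Lemma 2.4(3).

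In the construction above, $a<1/\omega_i$ and $b<1/\omega_{i+1}$. So pairwise distinct simple branches can be chosen, and in at least $2^{a+b}\ge2^{(1-\alpha)/\omega_i}$ ways. On the other hand, when $u=\alpha-\omega_{i'}$,
$$1/\omega_{i'}\le v_{i'}^K,\qquad v_{i'}\le1+\rho_{i+1}\le1+v_{i+1}^{K+1},\qquad v_{i+1}\le1+\omega_i^{-K}.$$
The last inequality uses $\omega_i=\mu^-(v_{i+1}-1)$. So $2/\omega_{i'}$ is bounded by a fixed polynomial in $1/\omega_i$, and this is less than $2^{(1-\alpha)/\omega_i}$ when $i_0$ is large. ∎

Each argument in the rest of this section involves finitely many gadgets and formulas. *Closed* means $t$-closed for a constant $t$ large enough for these. A graph is *typical* if it is $(T,T)$-rich and $\emptyset$ is $T$-closed in it, for a sufficiently large constant $T$.

The graph $G'$ of Lemma 2.1 is whp typical, by Lemma 1.3 and the first moment method. In a typical graph, every set of bounded size lies in a closed set of bounded size, by Lemma 1.4(1). We now work in a typical graph $G$.

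**2.7 Definition.** Let $x\notin F$.

(a) The vertex $x$ *carries* a base graph $H$ *avoiding $F$* if $G-F$ contains a copy of $H$ rooted at $x$. It carries the join of $H_1,\dots,H_m$ avoiding $F$ if it has distinct neighbours $x_1,\dots,x_m\notin F$ such that each $x_i$ carries $H_i$ avoiding $F+x$.

(b) Let $J_j(x|F)$ be the join of the heavy members of the multiset
$$\{\tau_{j-1}(x'|F+x):x'\sim x,\ x'\notin F\},$$
and let $J_0(x|F)$ be the empty join. Let $\tau_j(x|F)$ be the first base graph that $x$ carries avoiding $F$, if there is one, and $J_j(x|F)$ otherwise.

(c) Define $J^\circ_j$ and $\tau_j^\circ$ in the same way, with sets in place of multisets.

The root of a copy of $H$ in $G-F$ carries $H$ avoiding $F$. The converse may fail, because branches may overlap. However, overlaps cannot increase the weight.

**2.8 Lemma.** *Let $W$ be closed.*

1) *Let $H$ be a gadget, or any join of heavy gadgets. If $x$ carries $H$ avoiding $F$, and either $x\notin W$ or $\delta(H)>0$, then $G-F$ has a subgraph $X\ni x$ with $|X|\le|H|$ and $\delta(X/W)\le\delta(H)$.*

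2) *Each of $J_j(x|F)$, $\tau_j(x|F)$, $J^\circ_j(x|F)$, $\tau^\circ_j(x|F)$ is a $j$-gadget, and $x$ carries it avoiding $F$.*

3) *Let $F\subseteq W$, and suppose a component of $G[W\setminus F]$ is a copy of $H$ with root $x$. If $H$ is a regular $j$-gadget, then $\tau_j(x|F)=H$. If $H$ is a join of regular $j$-gadgets, then $J_{j+1}(x|F)=H$. For simple $H$ the same holds for $\tau^\circ$ and $J^\circ$.*

*Proof.* 1) If $x\in W$, take $X=\{x\}$. So let $x\notin W$. If $H$ is a base graph, take its copy $X$; then $\delta(X/W)=\delta(X)-\delta(X[W])\le\delta(H)$.

If $H$ is a join, take subgraphs $X_i\ni x_i$ for its branches, by induction. As $W$ is closed, intersections have nonnegative weight over $W$. Hence
$$\delta\Big(\bigcup X_i\Big/W\Big)\le\sum\delta(H_i).$$
No $X_i$ contains $x$. So adding $x$ and the $m$ distinct edges $xx_i$ adds exactly $1-m\alpha$ to the weight.

2) Use induction on $j$. Carrying is clear. If the join had negative weight, so would the join of a bounded number of its branches, by Lemma 2.6(1). This contradicts part 1) with $W=\emptyset$.

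3) Suppose $x$ carries a gadget $H'$ avoiding $F$. Take $X$ from part 1), applied with the closed set $\emptyset$. Then
$$\delta(H')\ge\delta(X)=\delta(X/W)+\delta(X[W])\ge\delta(X\cap H)\ge\delta(H).$$
So if $H$ is a regular join, $x$ carries no base graph.

If $H$ is a base graph, the first base graph $H'$ carried by $x$ has $\delta(H')=\delta(H)$, and we may take $X$ to be its copy. Tightness gives $X\supseteq H$. Equal weights mean equal numbers of vertices and of edges, so $X=H$.

Finally let $H$ be a join. The neighbours of $x$ in $W\setminus F$ are the roots of its branches, and the induction hypothesis applies to them with $F+x$. Let $x'\notin W$ be another neighbour. If $\tau_j(x'|F+x)$ were heavy, part 1) would give $X\ni x'$, avoiding $x$, with $\delta(X/W)<\alpha$. Adding the edge $xx'$ would contradict closedness. Hence $J_{j+1}(x|F)=H$.

When the branches are distinct, passing to sets changes nothing. ∎

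The next two lemmas are used in §2 only to cover Liouville numbers. The first is used again in §3.

**2.9 Lemma.** *Let $\alpha\in(0,1)$ be arbitrary and $0<\eta\le1-\alpha$. There is a graph $Y$ with two non-adjacent vertices of positive degree, its ends, such that:*

- *$Y$ has weight $-\lambda$ over its ends, where $0\le\lambda<\eta$, and $\lambda=0$ exactly when $\alpha$ is rational;*
- *every proper subgraph containing an inner vertex has positive weight over the ends.*

*Proof.* Choose $u=v-\alpha e\in(1-\eta,1]$ with $v$ large, taking $u=1$ if $\alpha$ is rational. Take the graph from [RV]. By $(*)$, all its nonempty subgraphs have weight at least $u>\alpha$.

Fix a vertex $o$. Let $X$ be a minimal subgraph that contains $o$ and another vertex and has $\delta(X)\le1$. Put $\lambda=1-\delta(X)$. Since $\alpha<\delta(X-o)\le\alpha\deg_Xo$, the degree of $o$ is at least $2$. Split $o$ into two ends, giving each at least one edge. ∎

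A copy of $Y$ with first end $c$ and second end $a$ is called a *leg from $c$ to $a$*. Fix $Y$ with $4\lambda<\alpha$.

**2.10 Lemma.** *Let $i$ be large, and let $H$ be a gadget of weight $4\lambda-\omega_i$. Let $\chi(z,a,b)$ say that $z\notin\{a,b\}$ and that there are a vertex $c\notin\{z,a,b\}$ and four legs from $c$, to $z,a,a,b$ respectively, such that:*

- *the interiors of the legs are disjoint from each other and from $\{c,z,a,b\}$;*
- *$c$ carries $H$ avoiding $z,a,b$ and these interiors.*

*Then for every set $D$ of bounded size and every $R\subseteq D\times D$ with $|R|\omega_i<1$, there is $z$ such that, for $a,b\in D$, $\chi(z,a,b)$ holds if and only if $(a,b)\in R$.*

*Proof.* A *link* for $(a,b)$ consists of a copy of $H$ rooted at a vertex $c$ and four legs from $c$ to $z,a,a,b$, all otherwise disjoint. Over $\{z,a,b\}$ it has weight $-\omega_i$, and so it has $v_i$ inner vertices. By tightness and Lemma 2.9, its proper subgraphs have weight greater than $-\omega_i$. Since $\mu^-(v_i)=\omega_i$, their weight is in fact nonnegative.

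Take a closed set $A\supseteq D$ of bounded size. Extend it by a vertex $z$ and by one link for each pair in $R$, with disjoint interiors. This extension is safe. Indeed, a subgraph containing $z$ has weight at least $1-|R|\omega_i>0$, and a subgraph omitting $z$ meets every link in a proper subgraph.

Embed it as an induced extension with closed image $W$. Then $\chi(z,a,b)$ holds for $(a,b)\in R$. Moreover:

$(\otimes)$ Every subgraph $L$ of bounded size with $\delta(L/A+z)<0$ contains one of the embedded links.

This is because $\delta(L/A+z)=\delta(L/W)+\delta(L[W]/A+z)$. The first term is nonnegative, and the second is a sum over the links.

Now suppose $\chi(z,a,b)$ holds with $a,b\in D$, and let $c$ be a witness. If $c\in A$, the leg from $c$ to $z$ has negative weight over $A+z$. For its part inside $A+z$ misses the edges at $z$, and so is proper. But a leg is smaller than a link, which contradicts $(\otimes)$.

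So $c\notin A$. Lemma 2.8(1) gives $X\ni c$, avoiding $z,a,b$ and the four interiors, with $|X|\le|H|$ and
$$\delta(X/A+z)=\delta(X/A)\le4\lambda-\omega_i.$$
Let $L$ be the union of $X$ and the four legs. The part of each leg inside $A+z$ misses the edges at $c$, so each leg adds at most $-\lambda$. Thus $\delta(L/A+z)\le-\omega_i$, and $L$ contains the link of some $(a',b')\in R$.

However, $L$ has at most $v_i$ vertices besides $z,a,b$, and every edge of $L$ meets one of them. As the embedding is induced, $L$ equals that link. Comparing the degrees of the vertices of $A$ in the two graphs gives $(a,b)=(a',b')$. ∎

**2.11 Claim.** *For some $C$ and all large $j$ we have $\varepsilon_{Cj}\le\mu^+(m_j)$. If $\alpha$ is not Liouville, then $\varepsilon_{j+C}\le\mu^+(m_j)$.*

*Proof.* Let $s=\mu^+(m_j)$. For large $j$ we have $\alpha+s<1$ and
$$r_{\ell(0)}<r(\alpha+s)\le\frac{2m_j}{1-\alpha}\le\rho_{\ell(j)}.$$
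So Lemma 2.6 gives a join $H$ of regular $j$-gadgets with $\delta(H)=\alpha+s$. We shall find a formula $\varphi(x)$, possibly with parameters, such that in a typical graph:

- (i) $\varphi(x)$ implies that $x$ carries $H$ avoiding $\emptyset$;
- (ii) $\varphi(x)$ holds if $x$ is the root of a copy of $H$ that is a component of $G[W\setminus\{y\}]$, for some closed $W\ni y$.

Such a formula meets the hypothesis of Lemma 2.1. By (i) and Lemma 2.8(1), each solution lies in a subgraph with at most $|H|$ vertices and weight at most $\alpha+s$. The expected number of these subgraphs is $O(n^{\alpha+s})$, so whp there are at most $n^{\alpha+s}\log n$ solutions.

Next, given $y$, take a closed set $A\ni y$ and attach $H$ to it by an edge from the root to $y$. This extension is safe, because $H$ is tight and $s>0$. By richness and (ii), $y$ has a neighbour satisfying $\varphi$.

Below, $F$ and $F'$ are tuples of variables. The depths of our formulas do not depend on their lengths.

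**Case A.** *$\alpha$ is not Liouville.*

Take $H$ simple. The statement "$J^\circ_{i+1}(x|F)=H'$" is a conjunction, over the heavy $i$-gadgets $H''$, of the formula
$$\exists x'\,[x'\sim x\ \wedge\ x'\notin F\ \wedge\ \tau^\circ_i(x'|F+x)=H'']$$
or of its negation. Statements about carrying base graphs have bounded depth. So by induction, "$J^\circ_i(x|F)=H'$" and "$\tau^\circ_i(x|F)=H'$" have depth $i+O(1)$. Let
$$\varphi(x):=\exists y\ne x\ [J^\circ_{j+1}(x|\{y\})=H].$$
It has depth $j+O(1)$ and no parameters. By Lemma 2.8 it satisfies (i) and (ii).

**Case B.** *$\alpha$ is arbitrary.*

There may now be too few gadgets of a given weight to make the branches distinct. Instead, we let parameters specify the gadgets. By induction on $i$ we construct a formula $\mathrm{Car}^J_i(x,F;w,F')$, of depth $O(i)$ and with at most $i$ parameters. For suitable values of the parameters it will say:

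> $x$ carries $J_i(w|F')$ avoiding $F$.

For any fixed starting value of $i$ such a formula exists, since there are finitely many $i$-gadgets. So let $i$ be large and let $\mathrm{Car}^J_i$ be given. We proceed in four steps.

*Step 1.* Distinguish cases according to the first base graph, if any, that $w$ carries avoiding $F'$. This gives a formula $\mathrm{Car}_i(x,F;w,F')$ saying that $x$ carries $\tau_i(w|F')$ avoiding $F$.

*Step 2.* The gadget $\tau=\tau_i(w|F')$ is heavy if and only if
$$\exists y\,\forall x\,[x\sim y\to\neg\mathrm{Car}_i(x,\{y\};w,F')].$$
Indeed, if $\delta(\tau)>\alpha$, then $\tau$ can be attached to every $y$, as above. If $\delta(\tau)<\alpha$, use richness to choose $y$ with $\{y\}$ closed. By Lemma 2.8(1), no neighbour of $y$ carries $\tau$ avoiding $y$.

*Step 3.* Put $u=4\lambda-\omega_{\ell(i)}$. For large $i$ we have $0<u<\alpha$. Also $v(u)=v_{\ell(i)}-4(|Y|-2)$, so
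$$r_{\ell(0)}<r(u)\le r_{\ell(i)}\le\rho_{\ell(i-1)}.$$
Thus some join $H_i$ of regular $(i-1)$-gadgets has weight $u$. Let the new parameter $\pi_i$ be the root of a closed induced copy of $H_i$. By Lemma 2.8(3), $J_i(\pi_i|\emptyset)=H_i$.

Hence $\mathrm{Car}^J_i(c,F;\pi_i,\emptyset)$ says that $c$ carries $H_i$ avoiding $F$. With a bounded number of further quantifiers we obtain the formula $\chi$ of Lemma 2.10 for $H_i$.

*Step 4.* Let $U$ be the set of neighbours $w'\notin F'$ of $w$ for which $\tau_i(w'|F'+w)$ is heavy. It is definable by Step 2. Since $J_{i+1}(w|F')$ has positive weight, Lemma 2.6(1) gives $|U|\omega_{\ell(i)}<1$. Let $\mathrm{Car}^J_{i+1}(x,F;w,F')$ be
$$\begin{aligned}\exists z\,\forall w'\in U\,\exists x'\,\big[\,&x'\sim x\ \wedge\ x'\notin F\ \wedge\ \mathrm{Car}_i(x',F+x;w',F'+w)\\ &\wedge\ \chi(z,w',x')\ \wedge\ \forall w''\in U\,(\chi(z,w'',x')\to w''=w')\big].\end{aligned}$$
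If it holds, the witnesses $x'$ for different $w'$ are distinct. So $x$ carries $J_{i+1}(w|F')$ avoiding $F$.

Conversely, if $x$ carries this gadget avoiding $F$, there is an injection $w'\mapsto x'$ on $U$ satisfying the first line. Apply Lemma 2.10 to its graph $R$, with $D$ the union of $U$ and its image. This supplies $z$.

The four steps increase the depth by a constant depending only on $\alpha$, so the induction is complete.

Finally let $\pi$ be the root of a closed induced copy of $H$, and put
$$\varphi(x):=\mathrm{Car}^J_{j+1}(x,\emptyset;\pi,\emptyset).$$
By Lemma 2.8(3), this says that $x$ carries $H$ avoiding $\emptyset$. So it satisfies (i) and (ii), and it has depth $O(j)$ and $O(j)$ parameters.

In both cases Lemma 2.1 finishes the proof. ∎

**Proof of Theorem 1.1, parts 2) and 3).** Part 2) follows from Claim 2.11 with $j=3k$, by $(**)$.

For part 3), let $q_i$ be the denominators of the convergents of $1/\alpha$. Convergents are best approximations, and their errors alternate in sign [K]. So for large $i$,
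$$\frac{\alpha}{2q_{i+1}}\le\mu^\pm(t)\le\frac{\alpha}{q_i}\qquad(q_i\le t<q_{i+1}).\tag{$\dagger$}$$

If $\alpha$ is not Liouville, then $q_{i+1}\le q_i^{O(1)}$, and so $\log(1/\mu^\pm(t))=\Theta(\log t)$. Hence $\log\log t_j=\Theta(j)$, and parts 1) and 2) give $\log\log(1/\varepsilon_k)=\Theta(k)$.

For almost every $\alpha$, Khinchin's theorem [K] gives $q_{i+1}\le q_i\log^2q_i$ for large $i$. Then
$$\log(1/\mu^\pm(t))=\log t+O(\log\log t).$$
Since $\omega_i=\mu^-(v_i)=\mu^-(v_{i+1}-1)$, it follows that $\log\rho_i=2\log v_{i+1}+O(\log\log v_{i+1})$. Using $m_{j+1}>(1-\alpha)\rho_{\ell(j)}$, we obtain
$$\log t_{j+1}=2\log t_j+O(\log\log t_j),\qquad\log m_{j+1}\ge2\log m_j-O(\log\log m_j).$$
Both logarithms grow at least geometrically, so the relative errors are summable. Thus $\log t_j=O(2^j)$ and $\log m_j=\Omega(2^j)$. Part 1) and Claim 2.11 give
$$\mu^+(t_{k+2})\le\varepsilon_k\le\mu^+(m_{k-C}),$$
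whence $\log(1/\varepsilon_k)=\Theta(2^k)$.

If the irrationality exponent is $2$, the same computation applies with errors $o(\log t)$ in place of $O(\log\log t)$. It gives $\log_2\log(1/\varepsilon_k)=(1+o(1))k$. ∎

## §3

**Proof of Theorem 1.1, part 4).** Let $\alpha$ be rational, and take $Y$ from Lemma 2.9, so that $\lambda=0$. Let $h$ be the number of its inner vertices. Fix $c>0$ smaller than every positive element of $\mathbb Z+\alpha\mathbb Z$, and an integer $\kappa$ with $\alpha(\kappa-1)\ge3$.

Let $A$ be the set of vertices lying in a $\kappa$-clique. Say that $z\notin A$ is *tied* to $a\in A$ if there are two legs from $z$ to $a$ whose interiors are disjoint from each other and from $A$. Let $\psi$ say that no $z\notin A$ is tied to every $a\in A$.

*The sentence is negligible.* Fix $m$. If $|A|\ge m$, some union of $\kappa$-cliques has between $m$ and $m+\kappa$ vertices. Its minimum degree is at least $\kappa-1$, so its weight is at most $-m/2$. Hence $\Pr(|A|\ge m)=O(n^{-m/2})$.

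Now fix a set $A_0$ with $|A_0|<m$. Extend it by a vertex $z$ and two legs from $z$ to each element of $A_0$. This extension is safe: subgraphs containing $z$ have weight at least $1$, and the others meet every leg in a proper subgraph. By Janson's inequality, as in Lemma 1.3, it has no embedding with probability at most $e^{-\Omega(n^c)}$.

Summing over $A_0$ gives $P_n(\psi)=O(n^{-m/2})$, and $m$ was arbitrary.

*The lower bound.* Fix $\lceil5\log n\rceil$ disjoint $\kappa$-sets, with union $A_0$. They are all cliques with probability $e^{-O(\log^2n)}$, and we condition on this event. If $\psi$ fails, some $z\notin A_0$ has, for each $a\in A_0$, an unordered pair of internally disjoint legs to $a$ with interiors outside $A_0$. These legs use no edge inside $A_0$, so the conditioning does not affect them.

Fix $z$, and estimate the expected number of such systems by treating one $a$ at a time. Given the earlier pairs, sum $p^{\#\text{new edges}}$ over all possible next pairs.

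- Pairs whose interiors avoid the $O(\log n)$ vertices already used contribute at most $1/2$, because $\lambda=0$.
- In any other pair, the part already used contains an inner vertex. It meets each leg in a proper subgraph, because the edges at $a$ are new. So it has weight at least $c$ over $\{z,a\}$. These pairs contribute $O(n^{-c}\log^{2h}n)$.

For large $n$ the sum is at most $2/3$. Hence the conditional probability that $\psi$ fails is at most $n(2/3)^{5\log n}=o(1)$. This gives $P_n(\psi)\ge e^{-O(\log^2n)}$. ∎

**Concluding Remarks.** 1) The two sides of $\alpha$ play different roles. Fractions below $\alpha$ govern the sizes $t_j$ that depth $j$ can reach. Fractions above $\alpha$, at those sizes, give the exponent $s_j$.

2) For general irrational $\alpha$, our two bounds differ by a constant factor in the depth. We do not know whether this can always be reduced to an additive constant, as it can for almost every $\alpha$. Nor do we know whether $2^{-k}\log(1/\varepsilon_k)$ converges for almost every $\alpha$.
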